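\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}

\title[Product and non-product Einstein metrics]
{Product and non-product Einstein metrics on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic question about Einstein metrics on homogeneous spaces of non-simple Lie groups is when they split as Riemannian products. We prove a sharp splitting theorem, valid in every dimension. If a compact semisimple group $G_1\times G_2$ acts transitively by isometries on an Einstein manifold, then the orbits of the two factors either are orthogonal or make an angle of at most $\pi/3$. The angle $\pi/3$ forces a Riemannian factor $F^3/\Delta F$, such as the nearly K\"ahler $S^3\times S^3$. We also show that every invariant Einstein metric on $G_1/H_1\times G_2/H_2$ is a product if $N(H_1)/H_1$ has abelian identity component. In the other direction, every compact semisimple Lie group which is not simple has a left invariant Einstein metric with generic holonomy.

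\medskip
\textbf{Mathematics Subject Classification (2020)}: 53C25, 53C30, 53C29.

\medskip
\textbf{Key words}: Einstein metrics, homogeneous spaces, splitting theorems, Riemannian submersions, Ledger--Obata spaces
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ is Einstein if $\Ric(g)=\lambda g$ for a constant $\lambda$. On compact homogeneous spaces there are general existence theorems for such metrics \cite{wz86,bwz04,bk21}, and many examples have been found \cite{besse,dz79,wz85}. Much less is known about the properties which \emph{all} invariant Einstein metrics must have.

This is already the case for products. On $G_1/H_1\times G_2/H_2$ one obtains Einstein metrics by multiplying Einstein metrics of the factors with the same constant. But if both isotropy representations have a trivial summand, as they do for Lie groups, then the factors need not be orthogonal, and other solutions may appear. The first example is the nearly K\"ahler metric on $S^3\times S^3$. On this six-dimensional group the classification was completed only recently, by Gu and Qi \cite{gq26}, following \cite{nr03,bchl18}. On the powers $F^n$ of a simple group, further solutions were constructed by Chen, Nikonorov and Nikonorova \cite{cnn17} and by Yan and Deng \cite{yd17}; the latter paper draws attention to Einstein metrics on semisimple groups which are not products.

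In this paper we study two general questions raised by these examples. What forces a homogeneous Einstein metric to split? And which compact Lie groups carry Einstein metrics that do not split?

Let $G=G_1\times G_2$ act transitively by isometries on $(M,g)$, and suppose that both factors have orbits of positive dimension. The \emph{angle between the factors} is the number $\theta\in[0,\pi/2]$ given by
\[
\cos\theta=\max\{\,g(v_1,v_2):\ v_i\in T_o(G_i\cdot o),\ |v_1|=|v_2|=1\,\}.
\]
It does not depend on the point $o\in M$. Our main theorem is the following.

\begin{thm}\label{main1}
Let $G=G_1\times G_2$ be a compact connected semisimple Lie group acting as above on an Einstein manifold $(M,g)$. Then either $\theta=\pi/2$ and $M$ is locally the Riemannian product of the two orbits, or
\[
\theta\leq \pi/3 .
\]
If $\theta=\pi/3$, then the universal cover of $M$ has a Riemannian factor $F^3/\Delta F$ with a multiple of the standard metric, where $F\ne\{e\}$ is semisimple and its Lie algebra is isomorphic to an ideal of $\fr g_1$ and to an ideal of $\fr g_2$. Conversely, the standard metric on $F^3/\Delta F$ is Einstein, and $\theta=\pi/3$ for the transitive subgroup $F\times F$.
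\end{thm}

The constant depends neither on the dimension nor on the groups. Since $\theta$ is continuous in $g$, the product metrics form an open and closed subset of the set of invariant Einstein metrics on $G_1/H_1\times G_2/H_2$. The same method gives a Lie theoretic condition under which there are no other solutions.

\begin{thm}\label{main2}
Let $G_1,G_2$ be compact connected semisimple Lie groups with closed subgroups $H_1,H_2$. Suppose that the identity component of $N_{G_1}(H_1)/H_1$ is abelian. Then every $G_1\times G_2$-invariant Einstein metric on $G_1/H_1\times G_2/H_2$ is a product metric. In particular, such a metric exists if and only if each $G_i/H_i$ has a $G_i$-invariant Einstein metric.
\end{thm}

Here nothing is assumed about the second factor, and the metric is not assumed to be invariant under the normalizer. For example, the theorem applies to $\mathrm{SU}(m+1)/\mathrm{SU}(m)\times G_2$ for $m\geq2$, where most invariant metrics are not products.

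For Lie groups the hypothesis of Theorem \ref{main2} always fails, and we show that the conclusion always fails as well.

\begin{thm}\label{main3}
Let $G$ be a compact connected semisimple Lie group which is not simple. Then $G$ has a left invariant Einstein metric with holonomy group $\mathrm{SO}(\dim G)$. In particular, this metric is not locally isometric to any Riemannian product.
\end{thm}

The simple factors are arbitrary, so the theorem covers groups such as $\mathrm{SU}(2)\times\mathrm{SU}(5)$ and $\mathrm{SU}(3)\times \mathrm{G}_2\times \mathrm{E}_8$. We know of no earlier result in this generality. We do not classify the Einstein metrics with $\theta<\pi/3$, and our results do not decide the finiteness conjecture of \cite{bwz04}.

Section 2 recalls the curvature formulas and the earlier results closest to ours. In Section 3 we derive an identity for the principal angles between the factors, and prove Theorems \ref{main1} and \ref{main2}. In Section 4 we compute the Ricci curvature of a family of left invariant metrics, and in Section 5 we prove Theorem \ref{main3}. The case by case estimates needed there are collected in two appendices.

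\section{Product and non-product Einstein metrics}

Let $G$ be a compact connected semisimple Lie group, let $H$ be a closed subgroup, and let $B$ be the negative of the Killing form of $\fr g$. Write $\fr g=\fr h+\fr m$ for the $B$-orthogonal decomposition. We identify invariant metrics on $G/H$ with $\Ad(H)$-invariant inner products on $\fr m$. If $\{E_a\}$ is a $g$-orthonormal basis of $\fr m$, then by \cite[7.38, 7.39]{besse} the Ricci and scalar curvatures are
\begin{align}
\Ric(Z,Z)&=\frac12B(Z,Z)-\frac12\sum_a|[Z,E_a]_{\fr m}|^2
 +\frac14\sum_{a,b}g([E_a,E_b]_{\fr m},Z)^2,\label{ric}\\
s(g)&=\frac12\sum_aB(E_a,E_a)-\frac14\sum_{a,b}|[E_a,E_b]_{\fr m}|^2.\label{scal}
\end{align}
For an invariant variation $\dot g$ one has $\dot s=-\langle\Ric,\dot g\rangle$. Hence $\dot s=0$ if $g$ is Einstein and the variation preserves the volume to first order.

The space $\fr n$ of $\Ad(H)$-fixed vectors in $\fr m$ satisfies $[\fr n,\fr h]=0$ and $[\fr n,\fr m]\subset\fr m$. It is a subalgebra, isomorphic to the Lie algebra of $N_G(H)/H$.

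We shall also use the diagonal form of \eqref{ric} for $H=\{e\}$. Let $\fr g=\sum\fr m_i$ be a sum of pairwise inequivalent irreducible modules of a subgroup of $\Ad(G)$, and put $d_i=\dim\fr m_i$. As in \cite{wz86}, let $[ijk]=\sum B([e_\alpha,e_\beta],e_\gamma)^2$, summed over $B$-orthonormal bases of $\fr m_i,\fr m_j,\fr m_k$. These numbers are symmetric in the indices, and $\sum_{j,k}[ijk]=d_i$. The metric $\frac14\sum x_iB|_{\fr m_i}$ has Ricci tensor $\frac14\sum R_iB|_{\fr m_i}$, where
\begin{equation}\label{diag}
R_i=\frac1{d_i}\sum_{j,k}[ijk]\,\frac{x_i^2-(x_j-x_k)^2}{x_jx_k}.
\end{equation}

The classical non-product examples are the Ledger--Obata spaces $F^{n+1}/\Delta F$, on which $F^n$ acts simply transitively. Their standard metrics, induced by $B$, are Einstein \cite{wz85,cnn17}. For $n=2$ the standard metric is the left invariant metric
\begin{equation}\label{LO}
\frac13\begin{pmatrix}2&-1\\-1&2\end{pmatrix}\otimes B_{\fr f}
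\end{equation}
on $F\times F$, so $\theta=\pi/3$. For $F=\mathrm{SU}(2)$ it is the nearly K\"ahler metric.

\begin{thm}[\cite{nr03,bchl18,gq26}]
Up to isometry and scaling, the product metric and the metric \eqref{LO} are the only left invariant Einstein metrics on $\mathrm{SU}(2)\times\mathrm{SU}(2)$.
\end{thm}

We do not use this theorem, but its proof in \cite{gq26} is related to Section 3. Gu and Qi put the $3\times3$ matrix which couples the two factors into singular value form, and show that it cannot have rank one or two. We shall obtain this restriction on the rank for all groups.

The construction in Sections 4 and 5 combines the Ledger--Obata metrics with the submersion metrics of D'Atri and Ziller \cite{dz79}. Coupling several base spaces through copies of one rank one group is an idea used by Wang \cite{wang92} for bundles over products of quaternionic K\"ahler manifolds. For Einstein metrics on quotients of non-simple groups by diagonal subgroups, see \cite{lw24a,lw24b,sif26}.

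\section{Principal angles between the factors}

In this section $M=G_1/H_1\times G_2/H_2$, with $G_1,G_2$ compact, connected and semisimple. We write $\fr m=\fr m_1+\fr m_2$ and $\fr n=\fr n_1+\fr n_2$. Let $g$ be an invariant metric, and let $g^*$ be the dual inner product on $\fr m_1^*\oplus\fr m_2^*$.

By the singular value decomposition, there are $g^*$-orthonormal bases $\{\omega^i\}$ of $\fr m_1^*$ and $\{\tilde\omega^i\}$ of $\fr m_2^*$ such that
\[
g^*(\omega^i,\tilde\omega^j)=\sigma_i\delta_{ij},\qquad
1>\sigma_1\geq\dots\geq\sigma_r>0,\qquad \sigma_i=0\ \text{ for } i>r.
\]
The dual bases $\{e_i\}$ of $\fr m_1$ and $\{\tilde e_i\}$ of $\fr m_2$ satisfy
\begin{equation}\label{gram}
g(e_i,e_j)=\frac{\delta_{ij}}{1-\sigma_i^2},\qquad
g(\tilde e_i,\tilde e_j)=\frac{\delta_{ij}}{1-\sigma_i^2},\qquad
g(e_i,\tilde e_j)=-\frac{\sigma_i\delta_{ij}}{1-\sigma_i^2}.
\end{equation}
Thus the $\sigma_i$ are the cosines of the principal angles between $\fr m_1$ and $\fr m_2$. In particular $\sigma_1=\cos\theta$, and $g$ is a product metric if and only if $r=0$.

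The orthogonal projection $\fr m_2^*\to\fr m_1^*$ commutes with $H_1$, which acts trivially on $\fr m_2^*$. Hence $H_1$ fixes $\omega^1,\dots,\omega^r$ and preserves the span of the other $\omega^i$. It follows that $e_1,\dots,e_r\in\fr n_1$. Likewise $\tilde e_1,\dots,\tilde e_r\in\fr n_2$.

Define the structure constants by
\[
[e_i,e_j]_{\fr m}=\sum_kc_{ij}^ke_k,\qquad
[\tilde e_i,\tilde e_j]_{\fr m}=\sum_k\tilde c_{ij}^k\tilde e_k,
\]
with the convention that a constant is zero if one of its indices is out of range.

\begin{lem}\label{nonzero}
For each $i\leq r$ there are $j,k$ with $c_{jk}^i\neq0$.
\end{lem}

\begin{proof}
Extend $\omega^i$ by zero on $\fr h_1$. Since it is fixed by $H_1$, it vanishes on $[\fr h_1,\fr g_1]$. If all $c_{jk}^i$ were zero, it would vanish on $[\fr g_1,\fr g_1]=\fr g_1$.
\end{proof}

For indices $i,j,k$ put $A=\sigma_i^2+\sigma_j^2+\sigma_k^2$ and $P=\sigma_i\sigma_j\sigma_k$. Since $A\geq3P^{2/3}$ and $P<1$, we have $A>3P$ unless $A=0$.

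\begin{prop}\label{identity}
If $g$ is Einstein, then $\mathcal E=0$, where
\[
\mathcal E=\sum_{i,j,k}\left\{
\frac{A\big((c_{ij}^k)^2+(\tilde c_{ij}^k)^2\big)-6P\,c_{ij}^k\tilde c_{ij}^k}{1-\sigma_k^2}
+2\sigma_i^2\big(c_{ij}^kc_{ik}^j+\tilde c_{ij}^k\tilde c_{ik}^j\big)\right\}.
\]
\end{prop}

\begin{proof}
Define $g_t$ by replacing, for each $i\leq r$, the matrix of $g^*$ on the span of $\omega^i,\tilde\omega^i$ by
\begin{equation}\label{variation}
\begin{pmatrix}1+t\sigma_i^2&(1+t)\sigma_i\\(1+t)\sigma_i&1+t\sigma_i^2\end{pmatrix}.
\end{equation}
These covectors are fixed by $H_1\times H_2$, so $g_t$ is an invariant metric for small $t$. The determinant of \eqref{variation} is $1-\sigma_i^2+O(t^2)$. Hence the volume is preserved to first order, and $\frac{d}{dt}\big|_{0}s(g_t)=0$. Inverting \eqref{variation} and using \eqref{scal}, we get
\begin{align*}
4s(g_t)={}&2\sum_i(1+t\sigma_i^2)B(e_i,e_i)+2\sum_i(1+t\sigma_i^2)B(\tilde e_i,\tilde e_i)\\
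&-\sum_{i,j,k}\frac{(1+tA)\big((c_{ij}^k)^2+(\tilde c_{ij}^k)^2\big)
-2(1+3t)P\,c_{ij}^k\tilde c_{ij}^k}{1-\sigma_k^2}+O(t^2).
\end{align*}
If $\sigma_i>0$, then $\ad(e_i)$ vanishes on $\fr h_1$ and preserves $\fr m_1$, so $B(e_i,e_i)=-\sum_{j,k}c_{ij}^kc_{ik}^j$. The same holds for $\tilde e_i$. Therefore $4\frac{d}{dt}\big|_0s(g_t)=-\mathcal E$.
\end{proof}

We group the terms of $\mathcal E$ according to their indices:
\begin{equation}\label{group}
\mathcal E=2\sum_{i\neq j}\mathcal E_{ij}+2\sum_{i<j<k}\mathcal E_{ijk}.
\end{equation}
The term $\mathcal E_{ij}$ comes from the ordered triples $(i,j,j)$ and $(j,i,j)$. With $u=c_{ij}^j$, $\tilde u=\tilde c_{ij}^j$, and with $A,P$ formed from $(i,j,j)$, it is
\begin{equation}\label{pair}
\mathcal E_{ij}=\frac{(A-3P)(u^2+\tilde u^2)+3P(u-\tilde u)^2}{1-\sigma_j^2}+\sigma_i^2(u^2+\tilde u^2)\geq0.
\end{equation}
If $\min(i,j)\leq r$, then it vanishes only for $u=\tilde u=0$.

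For distinct $i,j,k$ put $u=(u_i,u_j,u_k)=(c_{jk}^i,c_{ki}^j,c_{ij}^k)$, and define $\tilde u$ in the same way. For $\kappa\in\R$ let
\[
Q_\kappa(u)=\kappa\sum_{l\in\{i,j,k\}}\frac{u_l^2}{1-\sigma_l^2}
-2\big(\sigma_i^2u_ju_k+\sigma_j^2u_ku_i+\sigma_k^2u_iu_j\big).
\]
Summing over the six orderings of $i,j,k$ gives
\begin{align}
\mathcal E_{ijk}&=Q_A(u)+Q_A(\tilde u)-6P\sum_l\frac{u_l\tilde u_l}{1-\sigma_l^2}\label{triple1}\\
&=Q_{A-3P}(u)+Q_{A-3P}(\tilde u)+3P\sum_l\frac{(u_l-\tilde u_l)^2}{1-\sigma_l^2}.\label{triple2}
\end{align}
This reduces the problem to quadratic forms in three variables, which is why the result does not depend on the dimension.

\begin{lem}\label{forms}
\begin{enumerate}
\item One always has $Q_A(u)\geq\sum_l\sigma_l^2u_l^2$.
\item Suppose $\sigma_i,\sigma_j,\sigma_k\leq\frac12$, and put $w_l=5-8\sigma_l^2$. Then $Q_{A-3P}(u)\geq0$. If equality holds and $\sigma_i>0$, then $u_j/w_j=u_k/w_k$, and either $u_i=0$ or $\sigma_i=\sigma_j=\sigma_k=\frac12$. The same holds with $i,j,k$ permuted.
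\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from $2u_ju_k\leq u_j^2+u_k^2$. For (2), expanding the squares shows that
\begin{equation}\label{sos}
Q_{A-3P}(u)=\sum_{\mathrm{cyclic}}\left\{\frac{D_i\,u_i^2}{(1-\sigma_i^2)w_i}
+\sigma_i^2w_jw_k\Big(\frac{u_j}{w_j}-\frac{u_k}{w_k}\Big)^2\right\},
\end{equation}
where
\[
D_i=(A-3P)w_i-(1-\sigma_i^2)(\sigma_j^2w_k+\sigma_k^2w_j).
\]
Put $x=\sigma_i$ and $y=\sigma_j\sigma_k$. Then
\[
D_i=(5-8x^2)(x^2-3xy)-3x^2(\sigma_j^2+\sigma_k^2)+16(1-x^2)y^2.
\]
From $(\frac14-\sigma_j^2)(\frac14-\sigma_k^2)\geq0$ we get $\sigma_j^2+\sigma_k^2\leq\frac14+4y^2$. Hence
\[
D_i\geq(16-28x^2)y^2-3x(5-8x^2)y+x^2\Big(\frac{17}4-8x^2\Big).
\]
The right side is a quadratic polynomial in $y$ with positive leading coefficient and discriminant
\[
-x^2(1-4x^2)(47-80x^2).
\]
It is therefore positive for $0<x<\frac12$. For $x=0$ it equals $16y^2$, and for $x=\frac12$ it equals $9(y-\frac14)^2$. Thus $D_i\geq0$, and if $\sigma_i>0$, then $D_i=0$ only when $\sigma_i=\sigma_j=\sigma_k=\frac12$. Now (2) follows from \eqref{sos}.
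\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Let $g$ be Einstein, and suppose that $\fr n_1$ is abelian. For distinct $i,j,k$, either $P=0$, or $e_i,e_j,e_k\in\fr n_1$ and so $u=0$. In both cases the last term of \eqref{triple1} vanishes. By \eqref{pair} and Lemma \ref{forms}(1), all terms of \eqref{group} are nonnegative. By Proposition \ref{identity} they are all zero. It follows that $c_{jk}^i=0$ for all $i\leq r$ and all $j,k$. Lemma \ref{nonzero} now gives $r=0$.
\end{proof}

\begin{rem}
If $r\leq2$, then $P=0$ for all distinct $i,j,k$, and the same proof applies with no hypothesis on $\fr n_1$. Thus a non-product Einstein metric always has $r\geq3$.
\end{rem}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
The last assertion is \eqref{LO}. For the others, assume $\theta\geq\pi/3$. Passing to finite covers, we may suppose that $G$ is simply connected and that $M=G/H$ with $H$ connected. If $(Z_1,Z_2)\in\fr h$, then the Killing fields of $Z_1$ and $-Z_2$ agree at $o$. Since $\theta>0$, both vanish there. Hence $H=H_1\times H_2$, and we are in the situation of this section, with all $\sigma_i\leq\frac12$.

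By \eqref{pair}, \eqref{triple2} and Lemma \ref{forms}(2), all terms of \eqref{group} are nonnegative, so they are all zero. If $0<\sigma_i<\frac12$ for some $i$, then the equality conditions give $c_{jk}^i=0$ for all $j,k$, contrary to Lemma \ref{nonzero}. Therefore either $r=0$ and $g$ is a product, or
\[
\sigma_1=\dots=\sigma_r=\tfrac12 .
\]
This proves the first assertion.

In the second case, the equality conditions give the following relations, and the same relations for $\tilde c$:
\begin{enumerate}
\item[(a)] $c_{jk}^i=0$ if $i\leq r<\max(j,k)$;
\item[(b)] $c_{ij}^k=0$ if $i,j\leq r<k$;
\item[(c)] $c_{ij}^k=-c_{ik}^j$ if $i\leq r<j,k$;
\item[(d)] for $i,j,k\leq r$, the constants $c_{ij}^k$ are totally skew-symmetric.
\end{enumerate}
Indeed, for distinct indices (a) says that $u_i=0$, and (b), (c), (d) follow from (a) and $u_j/w_j=u_k/w_k$. For repeated indices they follow from \eqref{pair}. Moreover, the last term of \eqref{triple2} gives $c_{ij}^k=\tilde c_{ij}^k$ for $i,j,k\leq r$.

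Let $\fr f_1$ be the span of $e_1,\dots,e_r$, and let $\fr v_1$ be the span of the other $e_i$. By (a) and the $H_1$-invariance of $\omega^1,\dots,\omega^r$, the subspace $\fr l_1=\fr h_1+\fr v_1$ is an ideal of $\fr g_1$. By (b), $\fr f_1\subset\fr n_1$ is a complementary subalgebra. Thus $G_1=L_1\rtimes F_1$, where $F_1$ commutes with $H_1$ and $\fr f_1\cong\fr g_1/\fr l_1$ is isomorphic to an ideal of $\fr g_1$. By (c), $\Ad(F_1)$ acts isometrically on $\fr v_1$. Define $\fr f_2,\fr v_2,F_2,L_2$ in the same way.

By \eqref{gram}, the subspaces $\fr v_1$, $\fr v_2$ and $\fr f_1+\fr f_2$ are mutually orthogonal. It follows that
\[
(l_1H_1,\,l_2H_2,\,(f_1,f_2))\longmapsto(l_1f_1H_1,\,l_2f_2H_2)
\]
is an isometry from the Riemannian product $L_1/H_1\times L_2/H_2\times(F_1\times F_2)$ onto $M$.

The map $e_i\mapsto\tilde e_i$ identifies $\fr f_1$ and $\fr f_2$ with a single Lie algebra $\fr f$. By (d), the inner product $b_0$ on $\fr f$ with orthonormal basis $e_1,\dots,e_r$ is bi-invariant. By \eqref{gram}, the metric on $F\times F$ is \eqref{LO} with $2b_0$ in place of $B_{\fr f}$. It is therefore a product of multiples of the metrics \eqref{LO}, one for each simple ideal of $\fr f$. Since both this metric and the standard metric are Einstein, the multiples are all equal.
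\end{proof}

\begin{rem}
The variation \eqref{variation} comes from the function
\[
\Phi=-\tfrac12\sum_i\log(1-\sigma_i^2)
=\tfrac12\big(\log\det g|_{\fr m_1}+\log\det g|_{\fr m_2}-\log\det g\big).
\]
Indeed, by \eqref{gram} we have $d\Phi(k)=-\frac12\big\langle\frac{d}{dt}\big|_0g_t^*,k\big\rangle$ for every invariant symmetric tensor $k$. So $\Phi$ has derivative $-\mathcal E/4$ along the Ricci flow, and it is nonincreasing as long as $\theta\geq\pi/3$.
\end{rem}

\section{Ricci curvature of the coupled metrics}

We now turn to the construction of non-product metrics. We shall couple the simple factors of a group through three-dimensional subalgebras.

\begin{defn}
Let $\fr g$ be a compact simple Lie algebra, let $\fr u\cong\fr{su}(2)$ be a subalgebra, and let $\fr k$ be its centralizer. We call $\fr u$ \emph{isolated} if the $(\fr u\oplus\fr k)$-module $\fr u$ occurs only once in $\fr g$.
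\end{defn}

We write $\fr w$ for the $B$-orthogonal complement of $\fr u$, and $\fr p$ for the complement of $\fr k$ in $\fr w$. Thus
\[
\fr g=\fr u+\fr w,\qquad\fr w=\fr k+\fr p .
\]
The case $\fr g=\fr u$ is allowed. On $\fr{su}(2)$ we fix the inner product $b=\frac14B_{\fr{su}(2)}$.

Let $G=G_1\times\dots\times G_n$, where each $G_i$ is simple and simply connected. Choose isolated subalgebras $\fr u_i\subset\fr g_i$, and identify $\sum\fr u_i$ with $\R^n\otimes\fr{su}(2)$. Let $U_i,K_i$ be the connected subgroups with Lie algebras $\fr u_i,\fr k_i$. Let $\Gamma$ be the connected subgroup generated by the $K_i$ and the diagonal $\fr{su}(2)\subset\sum\fr u_i$. We consider the left invariant metrics
\begin{equation}\label{metric}
g=X\otimes b+\gamma_1+\dots+\gamma_n,
\end{equation}
where $X$ is a positive definite $n\times n$ matrix and $\gamma_i$ is an $\Ad(U_iK_i)$-invariant inner product on $\fr w_i$. These metrics are $\Ad(\Gamma)$-invariant, and $\sum\fr u_i$ is an isotypic component of $\fr g$ under $\Gamma$. We put $Y=X^{-1}$ and denote the entrywise product of matrices by $\circ$.

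\begin{lem}\label{Ric}
There are numbers $q_i=q(\gamma_i)\geq0$ and symmetric forms $\rho(\gamma_i,t)$ on $\fr w_i$, depending continuously on their arguments and not on the other factors, such that
\[
\Ric(g)=\Big(X\big(Y\circ Y+\diag(q_i)\big)X+2I-2X\circ Y\Big)\otimes b+\sum_i\rho(\gamma_i,X_{ii}).
\]
In particular, they can be read off from the case $n=1$:
\begin{equation}\label{single}
\Ric(tb+\gamma)=\big(1+q(\gamma)t^2\big)b+\rho(\gamma,t).
\end{equation}
\end{lem}

\begin{proof}
The projection $G\to\prod(G_i/U_i,\gamma_i)$ is a Riemannian submersion with totally geodesic fibres \cite[9.80]{besse}. By Schur's lemma for $\Gamma$, the Ricci tensor has no mixed terms between $\sum\fr u_i$ and $\sum\fr w_i$. Let $\{E_a\}$ be a union of orthonormal bases of the $\fr w_i$. For vertical $V$ and horizontal $Z$, O'Neill's formulas \cite[9.36]{besse} read
\begin{align*}
\Ric(V,V)&=\Ric_{\mathrm{fibre}}(V,V)+\frac14\sum_{a,a'}g([E_a,E_{a'}],V)^2,\\
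\Ric(Z,Z)&=\Ric_{\mathrm{base}}(Z,Z)-\frac12\sum_a\big|[Z,E_a]_{\sum\fr u_i}\big|^2 .
\end{align*}
For $E_a\in\fr w_i$, the vertical part of $[Z,E_a]$ lies in $\fr u_i$, where the metric is $X_{ii}b$. This gives the horizontal terms.

Let $V=v\otimes z$. The quadratic form $\frac14\sum_{E_a,E_{a'}\in\fr w_i}b([E_a,E_{a'}]_{\fr u_i},\cdot)^2$ on $\fr u_i$ is $\Ad(U_i)$-invariant, so it equals $q_ib$ for some $q_i\geq0$. The sum in the first formula is therefore $\sum_iq_i(Xv)_i^2\,b(z,z)$.

Finally, $\sum_\alpha b([z,z_\alpha],[z,z_\alpha])=4b(z,z)$ for a $b$-orthonormal basis $\{z_\alpha\}$ of $\fr{su}(2)$. Hence, on the fibre, the three terms of \eqref{ric} are given by the matrices $2I$, $-2X\circ Y$ and $X(Y\circ Y)X$.
\end{proof}

Next we choose $X$ so that the vertical equation reduces to $n$ scalar equations. For $\tau_1,\dots,\tau_n\in[\frac12,1]$ put
\begin{equation}\label{star}
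S=1+\sum_{i=1}^n\frac1{\tau_i},\qquad r_0=\frac S{S+2},\qquad r_i=r_0\tau_i,\qquad
Y=\diag(r_i)+r_0J,
\end{equation}
where $J$ is the matrix all of whose entries are $1$. Let $\mu_i=1/r_i$ for $0\leq i\leq n$, and let $\mu=\mu_0+\dots+\mu_n=S/r_0$. Then
\begin{equation}\label{X}
X_{ij}=\mu_i\delta_{ij}-\frac{\mu_i\mu_j}{\mu}.
\end{equation}

\begin{prop}\label{reduction}
Let $X$ be given by \eqref{star} and \eqref{X}. Then $X_{ii}\leq2$ for all $i$. The metric \eqref{metric} satisfies $\Ric(g)=g$ provided that
\begin{equation}\label{system}
r_0^2\,\tau_i(1-\tau_i)=q(\gamma_i),\qquad\rho(\gamma_i,X_{ii})=\gamma_i\qquad(1\leq i\leq n).
\end{equation}
\end{prop}

\begin{proof}
With $w=1/\tau_i\in[1,2]$ we have $X_{ii}=w(S-w)(S+2)/S^2$. If $S\geq4$, then $w(S-w)\leq2(S-2)$, so $X_{ii}\leq2$. If $S\leq4$, then $w(S-w)\leq S^2/4$, so $X_{ii}\leq\frac32$.

By Lemma \ref{Ric}, the vertical part of $\Ric(g)=g$ is equivalent to
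\begin{equation}\label{vertical}
Y\circ Y+\diag(q_i)+2YWY=Y,\qquad W=I-X\circ Y.
\end{equation}
The rows of $W$ sum to zero, and $W_{ij}=r_0\mu_i\mu_j/\mu$ for $i\neq j$. Hence
\[
YWY=\diag(r_i)\,W\,\diag(r_i)=\frac{r_0}{\mu}\Big(J-(\mu-\mu_0)\diag(r_i)\Big).
\]
Also $Y\circ Y=r_0^2J+\diag(r_i^2+2r_0r_i)$. So the left side of \eqref{vertical} equals
\[
r_0\Big(r_0+\frac2\mu\Big)J+\diag\Big(r_i^2+\frac{2r_i}\mu+q_i\Big).
\]
By the choice of $r_0$ we have $2/\mu=1-r_0$. Thus \eqref{vertical} reduces to $q_i=r_i(r_0-r_i)$, which is the first equation of \eqref{system}. The second equation is the horizontal part of $\Ric(g)=g$.
\end{proof}

\section{Irreducible Einstein metrics on compact semisimple Lie groups}

To solve \eqref{system} we need the following statement about a single factor.

\begin{prop}\label{blocks}
Every compact simple Lie algebra $\fr g$ has an isolated subalgebra $\fr u$ for which there exist a compact box $\mathcal B\subset\R^m$, a continuous family $\gamma(\xi)$, $\xi\in\mathcal B$, of $\Ad(UK)$-invariant inner products on $\fr w$, and a continuous map $\Psi:\mathcal B\times(0,2]\to\R^m$ with the following properties:
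\begin{enumerate}
\item if $\Psi(\xi,t)=0$, then $\rho(\gamma(\xi),t)=\gamma(\xi)$;
\item for every $t$ and $l$, one has $\Psi_l\leq0$ on the face where $\xi_l$ is smallest, and $\Psi_l\geq0$ on the face where $\xi_l$ is largest;
\item $q(\gamma(\xi))\leq\frac19$ for all $\xi\in\mathcal B$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\fr g=\fr{su}(2)$ we have $\fr w=0$ and $q=0$, and we take $m=0$. For $\fr g=\fr{su}(5)$ we take $m=3$; see Appendix B. For all other $\fr g$ we take $m=1$; see Appendix A.
\end{proof}

We use the Poincar\'e--Miranda theorem \cite{mir40}: a continuous map from a box in $\R^N$ to $\R^N$ has a zero if, for every $l$, its $l$-th component is nonpositive on one of the two faces orthogonal to the $l$-th axis and nonnegative on the other.

\begin{proof}[\textbf{Proof of Theorem \ref{main3}}]
Left invariant metrics descend to quotients by central subgroups, and these quotients are orientable. So we may assume that $G=G_1\times\dots\times G_n$ is simply connected, with $n\geq2$.

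\smallskip
\noindent\textbf{Existence.} Choose the data of Proposition \ref{blocks} for each factor. On the box $[\frac12,1]^n\times\prod\mathcal B_i$ consider the functions
\[
q(\gamma_i(\xi_i))-r_0^2\tau_i(1-\tau_i),\qquad\Psi^{(i)}(\xi_i,X_{ii})\qquad(1\leq i\leq n).
\]
They are defined because $0<X_{ii}\leq2$. At $\tau_i=1$ the first function is nonnegative. At $\tau_i=\frac12$ we have $S\geq n+2\geq4$, so $r_0\geq\frac23$, and the first function is at most $q-\frac19\leq0$. The functions $\Psi^{(i)}$ have the required signs by Proposition \ref{blocks}(2). Hence there is a common zero. By Proposition \ref{reduction} it gives a metric $g$ with $\Ric(g)=g$.

\smallskip
\noindent\textbf{Irreducibility.} Suppose that $(G,g)$ is reducible. Its de Rham distributions are preserved by the identity component of the isometry group, which contains the left translations and the conjugations by $\Gamma$. So $\fr g=\fr a_1+\fr a_2$, where $\fr a_1,\fr a_2$ are nonzero, $g$-orthogonal, $\Ad(\Gamma)$-invariant subalgebras. Since $\R^n\otimes\fr{su}(2)$ is an isotypic component, it is the sum of its intersections $V_1\otimes\fr{su}(2)$ and $V_2\otimes\fr{su}(2)$ with $\fr a_1$ and $\fr a_2$.

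Each $V_l\subset\R^n$ is closed under the coordinatewise product. Hence it is spanned by the indicator vectors of $k_l=\dim V_l$ disjoint subsets of $\{1,\dots,n\}$. Together with the complement of their union, these subsets form a partition of $\{0,1,\dots,n\}$ into $k_l+1$ nonempty blocks. Let $\nu$ be the probability measure on $\{0,\dots,n\}$ with weights $\mu_i/\mu$. By \eqref{X}, the $X$-inner product of the indicator vectors of two subsets $C,C'\subset\{1,\dots,n\}$ is
\[
\mu\big(\nu(C\cap C')-\nu(C)\nu(C')\big).
\]
Since $V_1\perp V_2$, the two partitions are independent with respect to $\nu$. In particular, every block of one meets every block of the other. Thus
\[
(k_1+1)(k_2+1)\leq n+1=k_1+k_2+1,
\]
and so $k_1k_2=0$.

We may therefore assume $\sum\fr u_i\subset\fr a_1$, so that $\fr a_2\subset\sum\fr w_i$. Let $Z\in\fr a_2$, and let $D$ lie in the diagonal $\fr{su}(2)$. Then $[Z,[D,Z]]\in\fr a_2$, and hence
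\[
B([D,Z],[D,Z])=B(D,[Z,[D,Z]])=0.
\]
It follows that $\fr a_2\subset\sum\fr k_i$. Since $\fr k_i\perp\fr p_i$, we get $\fr u_i+\fr p_i\subset\fr a_1$. If $\fr g_i\neq\fr u_i$, then $\fr p_i\neq0$, and the subalgebra generated by $\fr p_i$ is an ideal of $\fr g_i$. So $\fr a_1=\fr g$, which is a contradiction.

\smallskip
\noindent\textbf{Holonomy.} We have $b_3(G)=n\geq2$, whereas an irreducible symmetric space of compact type has $b_3\leq1$. Thus $g$ is not symmetric, and it is not Ricci flat. By Berger's classification \cite[Chapter 10]{besse}, either its holonomy group is $\mathrm{SO}(\dim G)$, or $g$ is K\"ahler or quaternionic K\"ahler. The last two cases are impossible because $b_2(G)=b_4(G)=0$.
\end{proof}

\appendix

\section{The estimates in the proof of Proposition \ref{blocks}}

Let $\fr g\neq\fr{su}(2),\fr{su}(5)$. Denote by $V_l$ the irreducible real $\fr{su}(2)$-module of dimension $2l+1$. We choose $\fr u$ as in Table A. In each case $\fr p$ is an irreducible $(\fr u\oplus\fr k)$-module; see \cite{wolf68}.

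In Type B, $\fr u$ belongs to a long root and $(\fr g,\fr u\oplus\fr k)$ is the quaternionic symmetric pair \cite{wolf65}. Then $\fr u$ acts on $\fr p$ with spin $\frac12$, and $\dim\fr p=4(h-2)$. Here $h=n$ for $\fr{su}(n)$, and $h=9,12,18,30$ for $\fr f_4,\fr e_6,\fr e_7,\fr e_8$. The description of $\fr p$ shows that $\fr u$ is isolated in every case.

\begin{center}
Table A: The isolated subalgebras

\smallskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $\fr g$ & $\fr k$ & $\fr p$ & $\beta$ & $c_0$\\
\hline
A & $\fr{so}(n)$, $n\geq6$ & $\fr{so}(n-3)$ & $V_1\otimes\R^{n-3}$ & $1/(n-2)$ & $\beta$\\
A & $\fr{sp}(n)$, $n\geq3$ & $\fr{so}(n)$ & $V_1\otimes S^2_0\R^n$ & $2/(n^2+n)$ & $\beta$\\
A & $\fr{su}(2n)$, $n\geq3$ & $\fr{su}(n)$ & $V_1\otimes\fr{su}(n)$ & $1/n^2$ & $\beta$\\
A & $\fr{su}(3)$ & $0$ & $V_2$ & $1/6$ & $3\beta$\\
A & $\fr{so}(5)$ & $0$ & $V_3$ & $1/15$ & $6\beta$\\
A & $\fr g_2$ & $0$ & $V_5$ & $1/56$ & $15\beta$\\
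\hline
B & $\fr{su}(n)$, $n\geq7$ odd & $\fr{su}(n-2)\oplus\R$ & spin $\frac12$ & $2/h$ & $3\beta/8$\\
B & $\fr f_4,\fr e_6,\fr e_7,\fr e_8$ & simple & spin $\frac12$ & $2/h$ & $3\beta/8$\\
\hline
\end{tabular}
\end{center}

\medskip
We explain the last two columns. Let $\fr k_0=\fr u$, and let $\fr k_j$, $j\geq1$, be the simple ideals and the center of $\fr k$. Put
\[
B_{\fr k_j}=\beta_jB|_{\fr k_j},\qquad c_j=(1-\beta_j)\frac{\dim\fr k_j}{\dim\fr p},\qquad
c=\sum_{j\geq0}c_j,\qquad\beta=\beta_0 .
\]
Then $c_j$ is the Casimir constant of $\fr k_j$ on $\fr p$. One has $c\leq\frac12$, with equality for symmetric pairs. If $\fr u$ acts on $\fr p$ with spin $l$, then $c_0=\beta l(l+1)/2$. Together with the definition of $c_0$, this determines $\beta$.

Consider the metric which is $x_jB/4$ on $\fr k_j$ and $B/(4y)$ on $\fr p$, with $x_0=\beta t$. On $\fr u$ it equals $tb$. By \eqref{diag},
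\[
R_{\fr k_j}=\beta_j+(1-\beta_j)x_j^2y^2,\qquad R_{\fr p}=1+2c-2y\sum_{j\geq0}c_jx_j .
\]
Comparing with \eqref{single}, we find $q=\beta(1-\beta)y^2$.

For $0<y\leq1$ and $j\geq1$ we solve $R_{\fr k_j}=x_j$ as follows. If $\fr k_j$ is the center, put $x_j=y^{-2}$. If $\fr k_j$ is simple, let $x_j$ be the smaller root of
\begin{equation}\label{root}
(1-\beta_j)y^2x^2-x+\beta_j=0.
\end{equation}
The left side is nonpositive at $x=1$, so $0<x_j\leq1$. This defines $\gamma(y)$. The remaining equation $R_{\fr p}=1/y$ is
\[
\Psi(y,t):=(1+2c)y-2y^2\sum_{j\geq0}c_jx_j-1=0.
\]
Since $c\leq\frac12$, we have $\Psi(\frac12,t)<0$. We take $\mathcal B=[\frac12,y_1]$. It remains to find $y_1\in(\frac12,1]$ such that $\beta(1-\beta)y_1^2\leq\frac19$ and $\Psi(y_1,t)\geq0$ for all $t\leq2$.

Except for $\fr{su}(7)$, we take $y_1=1-\beta$. Then
\[
q\leq\beta(1-\beta)^3\leq\frac{27}{256}<\frac19 .
\]
Let $c_z$ be the constant $c_j$ of the center, or $0$ if there is no center. Using $x_0\leq2\beta$, and $x_j\leq1$ for the simple ideals of $\fr k$, we get
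\begin{equation}\label{upper}
\Psi(1-\beta,t)\geq2c_0(1-\beta)^2(1-2\beta)-\beta\big(1-2c(1-\beta)\big)-2c_z\beta(2-\beta).
\end{equation}

\medskip
\noindent\textbf{Type A, $\fr g\neq\fr{so}(6)$.} Here $c\geq c_0\geq\beta$, $c_z=0$ and $\beta\leq\frac15$. By \eqref{upper},
\[
\Psi/\beta\geq2(1-\beta)^2(1-2\beta)-1+2\beta(1-\beta).
\]
The right side decreases on $[0,\frac15]$ and equals $\frac{11}{125}$ at $\beta=\frac15$.

\medskip
\noindent\textbf{Type A, $\fr g=\fr{so}(6)$.} Here $\beta=c_0=\frac14$ and $c=\frac12$, so $\Psi/\beta\geq\frac9{16}-\frac14>0$.

\medskip
\noindent\textbf{Type B, $\fr g\neq\fr{su}(7),\fr{su}(9)$.} Here $c=\frac12$. For $\fr{su}(n)$ we have $c_z=\beta/(8(1-\beta))$ and $\beta\leq\frac2{11}$. For the exceptional algebras we have $c_z=0$ and $\beta\leq\frac29$. By \eqref{upper},
\[
\Psi/\beta\geq\frac34(1-\beta)^2(1-2\beta)-\beta-\varepsilon\,\frac{\beta(2-\beta)}{4(1-\beta)},
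\]
where $\varepsilon=1$ for $\fr{su}(n)$ and $\varepsilon=0$ otherwise. The right side decreases in $\beta$ on $[0,\frac12]$. It exceeds $0.03$ at $(\varepsilon,\beta)=(1,\frac2{11})$, and it exceeds $0.02$ at $(\varepsilon,\beta)=(0,\frac29)$.

\medskip
In the two remaining cases let $\fr k_1=\fr{su}(n-2)$. Then
\[
\Psi(y,t)\geq2y-1-2c_z-y^2(2c_0\cdot2\beta+2c_1x_1).
\]

\medskip
\noindent\textbf{Type B, $\fr g=\fr{su}(9)$.} Here $\beta_1=y_1=\frac79$ and $(2c_0,2c_1,2c_z)=(\frac16,\frac{16}{21},\frac1{14})$. For $y=y_1$ the left side of \eqref{root} is negative at $x=\frac9{10}$. So $x_1\leq\frac9{10}$, and
\[
\Psi(y_1,t)\geq\frac59-\frac1{14}-\frac{49}{81}\Big(\frac2{27}+\frac{24}{35}\Big)>0.02 .
\]

\medskip
\noindent\textbf{Type B, $\fr g=\fr{su}(7)$.} Here $\beta_1=\frac57$ and $(2c_0,2c_1,2c_z)=(\frac3{14},\frac{24}{35},\frac1{10})$. We take $y_1=\frac{14}{19}$, so that $q\leq\frac{40}{361}<\frac19$. For $y=y_1$ the left side of \eqref{root} is negative at $x=\frac{41}{50}$. So $x_1\leq\frac{41}{50}$, and
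\[
\Psi(y_1,t)\geq\frac9{19}-\frac1{10}-\frac{196}{361}\Big(\frac6{49}+\frac{24}{35}\cdot\frac{41}{50}\Big)>0.001 .
\]

\section{The case of $\fr{su}(5)$ in the proof of Proposition \ref{blocks}}

Let $\fr u$ act irreducibly on $\mathbb C^5$. Then $\fr k=0$ and
\[
\fr{su}(5)=V_1+V_2+V_3+V_4,\qquad\fr u=V_1,\qquad\fr{so}(5)=V_1+V_3 .
\]
In particular, $\fr u$ is isolated.

\medskip
\noindent\textbf{The structure constants.} We have $[1ll]=(2l+1)\beta l(l+1)/2$, and these numbers sum to $3$. So $\beta=\frac1{50}$ and
\[
[122]=\tfrac3{10},\qquad[133]=\tfrac{21}{25},\qquad[144]=\tfrac95 .
\]
Since $B_{\fr{so}(5)}=\frac3{10}B|_{\fr{so}(5)}$, we have $2[133]+[333]=\frac{21}{10}$, so $[333]=\frac{21}{50}$. The pair $(\fr{su}(5),\fr{so}(5))$ is symmetric, so it remains to find $[223]$, $[234]$ and $[344]$.

In an orthonormal weight basis of $\mathbb C^5$, the module $V_2\otimes\mathbb C$ has the following orthogonal basis: $T_0=\diag(2,-1,-2,-1,2)$; the matrix $T_1$ with first superdiagonal $(-6,-\sqrt6,\sqrt6,6)$; the matrix $T_2$ with second superdiagonal $(2\sqrt6,6,2\sqrt6)$; and the transposes of $T_1,T_2$. In the Hilbert--Schmidt norm, $B=10|\cdot|^2$ and
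\[
|T_0|^2=14,\qquad|[T_0,T_1]|^2=\tfrac{55}7|T_1|^2,\qquad|[T_0,T_2]|^2=\tfrac{64}7|T_2|^2 .
\]
Since $V_2$ is irreducible, it follows that
\[
\frac{[122]+[223]}5=\frac{2}{10\cdot14}\Big(\frac{55}7+\frac{64}7\Big)=\frac{17}{70}.
\]
Together with $\sum_{j,k}[ljk]=2l+1$ for $l=2,4$, this gives
\[
[223]=\tfrac{32}{35},\qquad[234]=\tfrac97,\qquad[344]=\tfrac{99}{70}.
\]

\medskip
\noindent\textbf{The equations.} Write $(x_1,x_2,x_3,x_4)=(z,s,u,v)$, where $z=t/50\leq\frac1{25}$. Formula \eqref{diag} gives
\begin{align*}
R_2&=2-\frac{3z}{25s}-\frac{64u}{175s}-\frac{18u}{35v}+\frac{18(s^2-v^2)}{35uv},\\
R_3&=\frac{27}{50}-\frac{6z}{25u}+\frac{32u^2}{245s^2}+\frac{99u^2}{490v^2}
+\frac{18\big(u^2-(s-v)^2\big)}{49sv},\\
R_4&=2-\frac{2z}{5v}-\frac{11u}{35v}-\frac{2u}{7s}+\frac{2(v^2-s^2)}{7us},\\
q&=\frac1{150}\Big(\frac3{10s^2}+\frac{21}{25u^2}+\frac9{5v^2}\Big).
\end{align*}
We use the coordinates $(u,v,\delta)$, where $\delta=s-v$, and the box
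\[
\mathcal B=[\tfrac25,\tfrac34]\times[\tfrac32,2]\times[0,\tfrac15].
\]
On this box $s\geq v\geq\frac32$ and $q<\frac7{150}<\frac19$. Put
\begin{align*}
\Psi_1&=u-R_3,\\
\Psi_2&=14-\frac{5R_2}s-\frac{9R_4}v\\
&=14-\frac{10}s-\frac{18}v+z\Big(\frac3{5s^2}+\frac{18}{5v^2}\Big)
+u\Big(\frac{64}{35s^2}+\frac{36}{7sv}+\frac{99}{35v^2}\Big),\\
\Psi_3&=R_2-R_4-\delta\\
&=\delta\Big[\frac{s+v}u\Big(\frac{18}{35v}+\frac2{7s}\Big)-1\Big]
-u\Big(\frac2{25s}+\frac1{5v}\Big)+z\Big(\frac2{5v}-\frac3{25s}\Big).
\end{align*}
If $\Psi_3=0$, then $R_2-s=R_4-v$, and $\Psi_2=0$ forces this common value to be zero. So $\Psi=0$ implies $\rho(\gamma,t)=\gamma$.

\medskip
\noindent\textbf{The signs on the faces.}
\begin{itemize}
\item At $u=\frac25$ we have $R_3\geq0.54-0.024-0.007$, so $\Psi_1<0$.
\item At $u=\frac34$ we have $R_3\leq0.54+\frac7{10}\cdot\frac14=0.715$, so $\Psi_1>0$.
\item At $v=\frac32$ we have $s\leq\frac{17}{10}$, so
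$\Psi_2\leq2-\frac{100}{17}+\frac49\big(\frac{21}5\cdot\frac1{25}+\frac{49}5\cdot\frac34\big)<0$.
\item At $v=2$ we have $\Psi_2\geq14-5-9=0$.
\item At $\delta=0$ we have $\Psi_3=7(z-u)/(25v)<0$.
\item At $\delta=\frac15$ we have $(s+v)/v\geq2$ and $(s+v)/s\geq\frac74$. So the square bracket in $\Psi_3$ is at least $1$. The last term is positive, and hence $\Psi_3\geq\frac15-\frac7{50}>0$.
\end{itemize}
This completes the proof of Proposition \ref{blocks}.

\end{document}
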